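\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\FF}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bm}{\mathbf m}
\newcommand{\E}{\mathcal E}
\newcommand{\hR}{\widehat R}
\newcommand{\geo}{M_{\rm geo}}

\begin{document}

\title[The maximal size of a Lusztig series]{The maximal size of a Lusztig series:\\ arbitrary center and arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20G40, 11P82}
\keywords{Finite classical groups, Lusztig series, disconnected center, partitions}

\begin{abstract}
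We study how many irreducible characters of a finite classical group can lie in one Lusztig series. Bessenrodt and Zalesski found the maximum when the center is connected and the field is large compared with the rank. We remove both assumptions. For a classical group of rank $n$ over $\FF_q$, of any isogeny type, we give an explicit upper bound which exceeds the true maximum by a factor $1+O(1/d)$ at most, where $d=\lceil\log_qn\rceil$. The logarithm of the maximum is $n\log 5/(4d)+O(n/d^2)$, uniformly in $n$ and $q$. For large $n$ and $q$ at least about $n/4$ we find the maximum exactly for every isogeny type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a connected reductive group defined over $\FF_q$, with Frobenius endomorphism $F$ and dual group $\bG^*$. Put $G=\bG^F$ and $G^*=\bG^{*F}$. The irreducible characters of $G$ fall into (rational) Lusztig series $\E_s$, one for each class of semisimple elements $s\in G^*$. Merging the series of elements that are conjugate in $\bG^*$ gives the geometric series. We write $M(G)$ and $\geo(G)$ for the largest size of a rational and of a geometric series. The two numbers agree if $\bG$ has connected center.

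Bounds in terms of the order of the Weyl group were given by Liebeck and Shalev \cite[Lemma 2.1]{LS} and by Spiga and Zalesski \cite[Theorem 8.2]{SZ}. The strongest result known to us is due to Bessenrodt and Zalesski \cite{BZ}. For $\bG$ classical, adjoint and of rank $n$ they prove that $M(G)\le c\cdot5^{n/4}$, and they compute $M(G)$ when $q>n-9$ ($q$ even) or $q>n-27$ ($q$ odd). Two questions remain. One is the value of $M(G)$ over smaller fields, for instance over a fixed field. The other concerns groups with disconnected center, such as $SL_n(q)$, $Sp_{2n}(q)$ and the spin groups. For these the bound of \cite{BZ} carries an extra factor, which is $n$ for $SL_n(q)$ and $4$ in the other types, and its sharpness is left open there. In this paper we give one bound that is sharp, in the sense of Theorem \ref{main}, for all fields and all isogeny types.

By a \emph{classical group} we mean $GL_n(q)$, $U_n(q)$, or $G=\bG^F$ with $\bG$ simple, of any isogeny type, of type $A_{n-1}$, $B_n$, $C_n$ ($n\ge2$) or $D_n$ ($n\geq4$). We leave out ${}^3D_4(q)$ and, for $q$ odd, $Spin_8^\pm(q)$. Set $\ep=1$ if $F$ is split and $\ep=-1$ otherwise. Throughout,
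$$d=\lceil\log_qn\rceil .$$

Let $p_k(m)$ be the number of $k$-tuples of partitions of total size $m$, and $p=p_1$. Put $\delta(m)=p(m/2)$, which is $0$ for odd $m$, and
$$\al(m)=\sum_{j\ge0}p_2(m-j^2-j),\quad \om^+(m)=\sum_{j\in2\mathbb Z}p_2(m-j^2),\quad \om^-(m)=\sum_{j\in1+2\mathbb Z}p_2(m-j^2).$$
For $m\ge1$ let $\al^+(m)=\frac12(\om^+(m)+3\delta(m))$ and $\al^-(m)=\frac12\om^-(m)$, and let $\al^+(0)=1$. By \cite[\S3 and Theorem 8.2]{L77}, the groups $Sp_{2m}(q)$ and $SO_{2m+1}(q)$ have $\al(m)$ unipotent characters, and $SO^\pm_{2m}(q)$ has $\al^\pm(m)$. Table 1 attaches to $G$ a number $f$ and a function $\si(a,b)$ of integers $a,b\geq0$, where always $\si(0,0)=1$. Its last column gives $c=\max_{a,b}\si(a,b)5^{-(a+b)/4}$, rounded up.

\begin{center}
Table 1\nopagebreak\smallskip

\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|c|r|}\hline
$q$&$G$&$\si(a,b)$&$f$&$c$\\ \hline
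any&type $A_{n-1}$&$1$\quad(only $a=b=0$ allowed)&1&1\\ \hline
even&types $B_n$, $C_n$&$\al(a)$\quad(only $b=0$ allowed)&1&14.45\\
even&type $D_n$&$\al^+(a)$\quad(only $b=0$ allowed)&1&6.58\\ \hline
odd&$SO_{2n+1}$, $Spin_{2n+1}$&$\al(a)\al(b)$&1&208.56\\
odd&$PCSp_{2n}$&$\al(a)\al^+(b)$&1&94.97\\
odd&$Sp_{2n}$&$\al(a)\om^+(b)$&2&188.66\\
odd&$D_n$ adjoint or half-spin&$\al^+(a)\al^+(b)$&1&43.25\\
odd&$SO^\pm_{2n}$, $Spin^\pm_{2n}$&$\frac12\big(\om^+(a)\om^+(b)+3\delta(a)\delta(b)\big)$&2&85.33\\ \hline
\end{tabular}
\end{center}
\smallskip

A \emph{place} is an orbit of $x\mapsto x^{\ep q}$ on $\overline\FF_q^{\,\times}$ in type $A$, and an orbit of $y\mapsto y^q$ on $\overline\FF_q\setminus\{2,-2\}$ in the other types. Its \emph{degree} is its length, and $N_i$ is the number of places of degree $i$. Thus $N_1=q-\ep$ in type $A$, and $N_1=q-\gcd(2,q-1)$ otherwise. A \emph{configuration} $\bm$ consists of an allowed pair $(a,b)$ and a multiplicity $m_x\ge0$ for each place $x$, almost all zero. Its \emph{size} and \emph{weight} are
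$$|\bm|=a+b+\sum_xm_x\deg x,\qquad w(\bm)=\si(a,b)\prod_xp(m_x).$$
Let $R(n)$ be the largest weight of a configuration of size $n$. Our bound is
\begin{equation}\label{hR}
\hR(n)=\inf_{\lam>0}\ e^{\lam n}\,S(\lam)\prod_{i\ge1}P(i\lam)^{N_i},
\end{equation}
where $P(t)=\max_mp(m)e^{-tm}$ and $S(t)=\max_{a,b}\si(a,b)e^{-t(a+b)}$. The product is finite, because $P(t)=1$ for $t\ge\kappa:=\frac14\log5$. The single choice $\lam=\kappa$ gives $c\cdot 5^{n/4}$.

\begin{theo}\label{main}
There is an absolute constant $C$ such that every classical group $G$ satisfies
$$M(G)\le R(n)\le\hR(n)\le\Big(1+\frac Cd\Big)M(G)\qquad\text{and}\qquad\Big|\frac{\geo(G)}{\hR(n)}-f\Big|\le\frac Cd .$$
\end{theo}

So $\hR(n)$ is within a constant factor of $M(G)$ for all $n$ and $q$, and $M(G)\sim\hR(n)$ when $q$ is fixed and $n\to\infty$.

\begin{corol}\label{growth}
Uniformly for all classical groups,
$$\log M(G)=\frac{\log5}{4}\cdot\frac nd+O\Big(\frac n{d^2}\Big),$$
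and the same holds for $\geo(G)$. In particular, over a fixed field these numbers grow subexponentially in the rank.
\end{corol}

Call a configuration \emph{$\lam$-extremal} if $(a,b)$ attains the maximum $S(\lam)$ and each $m_x$ attains the maximum $P(\lam\deg x)$. Call it \emph{extremal} if this holds for some $\lam>0$.

\begin{theo}\label{exact}
Let $G$ be $GL_n(q)$, $U_n(q)$, $SO_{2n+1}(q)$ or $Sp_{2n}(q)$. Then $M(G)=R(n)$ for all $n$ and $q$. If $n$ is the size of an extremal configuration $\bm$, then $M(G)=\hR(n)=w(\bm)$. Every $n$ lies within $O(d)$ of such a size.
\end{theo}

For example, $p(m)5^{-m/8}$ is largest at $m=30$, as one sees from the values for $m\le31$ and the log-concavity of $p(m)$ for $m>25$ \cite{DP}. Taking $\lam=\kappa/2$ we obtain
$$M(GL_n(q))=5604^{\,q-1}\cdot5^i\qquad\text{for }n=30(q-1)+8i,\quad 0\le i\le q(q-1)/2 .$$
Thus $M(GL_{38}(2))=28020$, whereas the bound of \cite{BZ} is $4296875$. For arbitrary $n$, Proposition \ref{near} obtains $R(n)$ from an extremal configuration by a correction at $O(d)$ places.

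For larger fields we have closed formulae. Let $\beta(n)$ be the maximum of $\prod p(n_i)$ over the partitions $(n_i)$ of $n$; it was determined by Bessenrodt and Ono (Theorem \ref{bo} below).

\begin{theo}\label{large}
Every classical group satisfies $M(G)\le c\cdot5^{n/4}$, and $c$ is best possible in each row of Table $1$. More precisely:

$(1)$ In type $A_{n-1}$ we have $M(G)\le\beta(n)$. Let $n\ge8$ and $j=\lfloor n/4\rfloor$. For $SL_n(q)$ and $SU_n(q)$ equality holds if and only if $q-\ep\ge j$ when $4\nmid n$, and $q-\ep>j$ when $4\mid n$. If $n\ge20$ and $q-\ep\ge j+4$, then equality holds for every isogeny type.

$(2)$ In types $B_n,C_n,D_n$ let $q$ be odd and $n\ge33$. Take $(a,b)$ and $v$ from Table $2$ and put $j=(n-a-b)/4$. Then $M(G)\le v\cdot5^j$. Equality holds if and only if $q\ge j+2$, except that for split spin and half-spin groups with $a=b$ the condition is $q\ge j+3$.

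$(3)$ In types $B_n,C_n,D_n$ let $q$ be even and $n\ge18$. Let $14\le a\le17$ with $a\equiv n\pmod4$. Then $M(G)$ is at most $\al^\ep(a)5^{(n-a)/4}$ in type $D_n$. In types $B_n,C_n$ it is at most $\al(a)5^{(n-a)/4}$ if $a\ne17$, and at most $11\al(15)5^{(n-21)/4}$ if $a=17$. Equality holds if and only if $q\ge\lfloor(n-10)/4\rfloor$.
\end{theo}

\begin{center}
Table 2: the pair $(a,b)$ and the number $v$, according to $n$ modulo $4$\nopagebreak\smallskip

\footnotesize\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|l|l|l|l|}\hline
$G$&$n\equiv0$&$n\equiv1$&$n\equiv2$&$n\equiv3$\\ \hline
$SO_{2n+1}$, $Spin_{2n+1}$&(14,14) 16160400&(15,14) 24264720&(15,15) 36433296&(15,16) 54251568\\
$PCSp_{2n}$&(16,16) 36940680&(15,14) 11082096&(14,16) 16522200&(15,16) 24807960\\
$Sp_{2n}$&(16,16) 73288152&(14,15) 21949200&(15,15) 32956560&(15,16) 49217544\\
$D_n^+$ adjoint, half-spin&(16,16) 16892100&(15,14) 5012280&(16,14) 7545960&(15,16) 11220300\\
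$D_n^-$ adjoint&(16,16) 16711260&(15,14) 5012280&(16,14) 7465176&(15,16) 11220300\\
$SO^+_{2n}$, $Spin^+_{2n}$&(16,16) 33244584&(15,14) 9901710&(15,15) 14905800&(15,16) 22260420\\
$SO^-_{2n}$, $Spin^-_{2n}$&(16,16) 33154164&(15,14) 9901710&(15,15) 14905800&(15,16) 22260420\\ \hline
\end{tabular}
\end{center}
\smallskip

For groups with connected center the upper bounds in Theorem \ref{large} are those of \cite[Theorems 1.3 and 1.5]{BZ}. What is new is the treatment of the other isogeny types and the exact conditions on $q$. (When comparing constants, note that the labels $B_n$ and $C_n$ in \cite[Theorem 1.1]{BZ} fit the dual group, and that the entry $6$ there should be $6.58$ by \cite[Theorem 1.5(2)]{BZ}.) We do not obtain a closed formula valid for every $n$ and $q$. Outside the cases of Theorems \ref{exact} and \ref{large}, we determine $M(G)$ only up to the factor $1+C/d$.

The passage from $R$ to $\hR$ is Ramanujan's method of superior highly composite numbers \cite{Ra}. Nicolas \cite{Ni} applied it to the number of abelian groups of a given order, and Afshar \cite{Af} to the divisor function of $\FF_q[t]$. For $GL_n(q)$ with $q$ fixed, the main term in Corollary \ref{growth} is the polynomial analogue of Kr\"atzel's theorem \cite{Kr} on the maximal number of abelian groups of a given order. The reduction to products of $p$, $\al$ and $\al^\pm$ for connected center comes from \cite{BZ}.

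The proof runs as follows. In Sections 3 and 4 we show that $M(G)\le R(n)$. The difficulty lies with elements that are conjugate to a scalar multiple of themselves, and with similitudes whose multiplier is a non-square. In Section 5 we show that an extremal configuration can absorb $O(d)$ further eigenvalues at relative cost $O(1/d)$. In Section 6 we use this freedom to adjust the rank, the determinant, the spinor norm and the Witt type, and to destroy any symmetry. Theorem \ref{large} is proved in Section 7.

\smallskip
\emph{Notation.} We write $GL_n^\ep(q)$ for $GL_n(q)$ or $U_n(q)$, and identify $\ep$ with its sign. The sign of an even-dimensional orthogonal space is $+$ if its Witt defect is $0$ (in particular for the zero space), and $-$ otherwise. In every characteristic $SO_{2n}$ is the connected group. Implied constants are absolute unless we say otherwise, and $X\asymp Y$ means that $X=O(Y)$ and $Y=O(X)$.

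\section{Preliminaries}

\subsection{Some properties of the functions $p$, $\al$ and $\om^\pm$}

\begin{theo}[{\cite[Theorems 1.1 and 2.1]{BO}}]\label{bo}
If $k,l>1$ and $k+l>8$, then $p(k)p(l)\ge p(k+l)$. We have $\beta(n)=p(n)$ for $n\le7$. For $n\ge8$ the maximum $\beta(n)$ is attained at a unique partition $\pi(n)$. All its parts equal $4$, apart from one part $5$ if $n\equiv1$, one part $6$ if $n\equiv2$, and one of each if $n\equiv3\pmod4$.
\end{theo}

In particular $p(n)\le\beta(n)\le5^{n/4}$, and $\pi(n)$ has $\lfloor n/4\rfloor$ parts. We also use
\begin{align}
p(km)&\ge p_k(m),\label{quot}\\
p(m)&<2p(m-1)\quad(m\ge3),\label{two}\\
p_2(k+m)&\ge p(m)\big(p(0)+\dots+p(k)\big),\qquad p_2(k+m)\ge2p(k)p(m)\quad(k+m\ge1),\label{conv}\\
p_2(m)&\ge(m-1)p(m)\quad(m\ge9).\label{lin}
\end{align}
Here \eqref{quot} comes from counting partitions with empty $k$-core. For \eqref{two}, lower the smallest part by $1$: this map is at most two-to-one, and $(1^{m-1})$ has only one preimage. The other inequalities follow from $p_2(m)=\sum_ip(i)p(m-i)$, using $p(k)\le p(0)+\dots+p(k-1)$ for $k\ge1$ and Theorem \ref{bo}.

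\begin{lemma}\label{ineq}
$(1)$ $\om^-(m)\le\om^+(m)$ and $\al^-(m)\le\al^+(m)\le\om^+(m)\le2\al^+(m)$ for $m\geq1$.

$(2)$ $\al(m)\ge3p(m)$ for $m\ge2$.

$(3)$ $\al(2a+m)\ge\al(a)p(m)$. If $2a+m\ge1$, then $\om^+(2a+m)\ge2\om^+(a)p(m)$.

$(4)$ Let $m+2j\ge9$. Then $p_2(m+j)\ge6p(m)$, and $p_2(m+j)\ge12p(m)$ if $j\ge1$.
\end{lemma}

\begin{proof}
(1) Gauss' identity $\sum_j(-1)^jx^{j^2}=\prod_k(1-x^k)/(1+x^k)$ gives $\om^+-\om^-=\delta$. For $k\ge1$ we have $p_2(2k)\ge2p(2k)+p(k)^2\ge3p(k)$, so $\om^+(m)\ge3\delta(m)$.

(2) We have $\al(2)=6$. For $m\ge3$ use $p_2(m)\ge2p(m)+2p(m-1)$ and \eqref{two}.

(3) The case $a=0$ follows from \eqref{conv}. If $a\ge1$ and $0\le u\le a$, then \eqref{conv} and \eqref{quot} give
$$p_2(2a+m-u)\ge2p(m)p(2a-u)\ge2p(m)p_2(a-u).$$
Sum this over $u=j^2+j$, or over $u=j^2$ with $j$ even.

(4) For $j=0$ or $m+j\ge13$ use \eqref{lin}. For $j\ge4$ use \eqref{conv} and $p(0)+\dots+p(4)=12$. Since $p_2$ is increasing, it remains to check $j=3$ with $m=3,4$, then $j=2$ with $m=5,6$, and $j=1$ with $7\le m\le11$. These cases are read off from Table 3.
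\end{proof}

\begin{lemma}\label{asy}
Each of the functions $g=p,\al,\al^\pm,\om^\pm$ satisfies
$$\log g(m)=c_g+\gamma\sqrt m-\log m+O(m^{-1/2})\qquad(m\ge1),$$
where $\gamma=\pi\sqrt{2/3}$ for $g=p$ and $\gamma=2\pi/\sqrt3$ otherwise. The constant $c_g$ does not depend on the sign $\pm$. Moreover, $\delta(m)/\om^+(m)=O(m^{-1/2})$.
\end{lemma}

\begin{proof}
The statement for $p$ is the Hardy--Ramanujan formula. The exact formula of \cite{RZ} gives $p_2(m)=c'm^{-5/4}e^{2\pi\sqrt{m/3}}(1+O(m^{-1/2}))$ for a constant $c'>0$. With $t=\pi/\sqrt{3m}$ it follows that, for large $m$,
$$p_2(m-u)=p_2(m)\,e^{-tu}\big(1+O(m^{-1/2}+um^{-1}+u^2m^{-3/2})\big)\qquad(0\le u\le m^{2/3}).$$
As $p_2$ is increasing, the terms with $u>m^{2/3}$ in the sums defining $\al$ and $\om^\pm$ are negligible. By Poisson summation, each of the sums $\sum_{j\ge0}e^{-t(j^2+j)}$, $\sum_{j\text{ even}}e^{-tj^2}$ and $\sum_{j\text{ odd}}e^{-tj^2}$ equals $\frac12\sqrt{\pi/t}\,(1+O(t))$. Under these weights $u$ and $u^2$ have means $O(m^{1/2})$ and $O(m)$. Hence $\al(m)$ and $\om^\pm(m)$ all equal $\frac12(3m)^{1/4}p_2(m)(1+O(m^{-1/2}))$. Finally $\delta(m)=O(e^{\pi\sqrt{m/3}})$, which gives the remaining claims.
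\end{proof}

For $i\ge3$, M\"obius inversion shows in every type that $N_i$ is the number of monic irreducible polynomials of degree $i$ over $\FF_q$. Therefore
\begin{equation}\label{Ni}
N_1\ge1,\qquad iN_i\le q^i+1\quad(i\geq 1),\qquad iN_i\ge q^i-2q^{i/2}\ge q^i/4\quad(i\ge3).
\end{equation}

\subsection{Lusztig series and unipotent characters}\label{s22}

Let $s\in G^*$ be semisimple. Put $A(s)=C_{\bG^*}(s)/C_{\bG^*}(s)^0$ and $A=A(s)^F$, and let $U$ be the set of unipotent characters of $(C_{\bG^*}(s)^0)^F$. Suppose that $\bG^*$ is simple, and let $Z$ be the kernel of its simply connected covering. Taking commutators with a lift $\hat s$ of $s$ identifies $A(s)$, compatibly with $F$, with the group of all $z\in Z$ such that $z\hat s$ is conjugate to $\hat s$; see \cite[\S2]{Bo}. In particular $A(s)$ is abelian. Hence the geometric series containing $\E_s$ is a union of $|H^1(F,A(s))|=|A|$ rational series, all with the same group $A$. For $GL_n^\ep(q)$ we have $A=1$.

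By \cite[Proposition 5.1]{L88}, $\E_s$ maps onto the set of $A$-orbits on $U$, and the fiber over the orbit of $\chi$ has as many elements as the stabilizer $A_\chi$. Thus
\begin{equation}\label{JD}
|\E_s|=\frac1{|A|}\sum_{\chi\in U}|A_\chi|^2=\frac1{|A|}\sum_{g,h\in A}|U^{\langle g,h\rangle}|,
\end{equation}
where a superscript denotes fixed points.

Unipotent characters are unaffected by isogenies and by central tori \cite[13.20]{DM}. So $U$ is a direct product over the $F$-orbits of simple factors of $C_{\bG^*}(s)^0$. The $p(m)$ unipotent characters of $GL_m^\pm(q)$ are fixed by field and graph automorphisms. For $m\geq1$, the group $O^+_{2m}(q)$ interchanges $\delta(m)$ pairs of unipotent characters of $SO^+_{2m}(q)$ and fixes the others, while $O^-_{2m}(q)$ fixes all those of $SO^-_{2m}(q)$. These facts are due to Lusztig; see \cite[Theorem 2.5]{Ma}.

\section{Linear and unitary groups}

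In this section $G$ is of type $A_{n-1}$. Let $\varphi$ be Euler's function and $\psi(k)=k\prod_{r\mid k}(1+1/r)$, where $r$ runs over primes. A cyclic group of order $k$ has $\varphi(k)\psi(k)$ generating pairs. Also, $\psi(k)$ is at most the sum of the divisors of $k$, so $\psi(k)\le k(k+1)/2$.

\begin{lemma}\label{scale}
If $k,l\ge2$ and $(k,l)\ne(2,2)$, then $R(kl)>\psi(k)R(l)$.
\end{lemma}

\begin{proof}
Counting the $k$-tuples with one or two non-empty entries, we get from \eqref{quot}
$$p(km)\ge kp(m)+\binom k2\sum_{0<i<m}p(i)p(m-i)\qquad(m\ge1).$$
For $m\ge3$ the sum exceeds $p(m)$ by \eqref{two}, so $p(km)>\frac12k(k+1)p(m)$.

Let $l\ge3$. A configuration of size $l$ and weight $R(l)\ge p(l)\geq 3$ has a multiplicity at least $3$, or two multiplicities equal to $2$. Multiply all its multiplicities by $k$. The weight grows by a factor greater than $k(k+1)/2$ in the first case, and at least $k^2$ in the second. Both factors exceed $\psi(k)$.

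Let $l=2$. Then $R(2)=2$ and $R(2k)\ge p(2k)\ge2k+\binom k2$. This exceeds $2\psi(k)$ for $k=3,4$ by inspection. It does so for $k\ge5$ because $\psi(k)\le k+(1+2+\dots+\lfloor k/2\rfloor)\le k+k(k+2)/8$.
\end{proof}

Let $s\in G^*$ be semisimple, and lift its image in the adjoint group to $\tilde s\in GL_n^\ep(q)$. The multiplicities of the eigenvalues of $\tilde s$ form a configuration $\bm$ of size $n$. Every configuration arises from some semisimple element of $GL_n^\ep(q)$. The centralizer of $\tilde s$ is a product of groups $GL^\pm_{m_x}(q^{\deg x})$, so $|U|=w(\bm)$. The places of degree $1$ form a cyclic group $T$ of order $q-\ep$. The group $A$ is a subgroup of $T$ which preserves $\bm$ under multiplication, and so $|A|$ divides $n$.

\begin{propo}\label{upA}
We have $|\E_s|\le R(n)$, and the inequality is strict if $A\ne1$ and $n\ge5$. Moreover, $\geo(G)\le(1+O(1/n))R(n)$.
\end{propo}

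\begin{proof}
Let $e=|A|$ and $k\mid e$. The set $U$ consists of the choices of a partition of $m_x$ for each place $x$. Such a choice is fixed by the subgroup of order $k$ if and only if it is constant on the orbits of this subgroup. The map $x\mapsto x^k$ identifies these orbits with places, and it turns $\bm$ into a configuration of size $n/k$. So there are at most $R(n/k)$ fixed points, and \eqref{JD} gives
\begin{equation}\label{sumA}
|\E_s|\le\frac1e\sum_{k\mid e}\varphi(k)\psi(k)R(n/k).
\end{equation}
If $e\le n/2$ and $(n,e)\ne(4,2)$, the first claim follows from Lemma \ref{scale} and $\sum_{k\mid e}\varphi(k)=e$. If $e=n$, then $s$ is regular and $|\E_s|=n\le p(n)$, with strict inequality for $n\ge4$. If $(n,e)=(4,2)$, all multiplicities are at most $2$, and $|\E_s|\le(4+3\cdot2)/2=p(4)$.

By \eqref{sumA}, a geometric series has at most $R(n)+n^2\max_{l\le n/2}R(l)$ elements. Take a configuration of size $l\le n/2$, and add $n-l$ to the multiplicity $m\le l$ of a place of degree $1$. This multiplies the weight by $p(m+n-l)/p(m)$, which exceeds $n^3$ for large $n$ by Lemma \ref{asy}. The second claim follows.
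\end{proof}

\section{Other classical groups}

In this section $G$ is of type $B_n$, $C_n$ or $D_n$, and $s\in G^*$ is semisimple.

\subsection{Centralizers of semisimple elements}\label{s41}

Suppose first that $q$ is odd. The image of $s$ in the adjoint group lifts to an element $\tilde s$ of $CSp_{2n}(q)$, of $SO_{2n+1}(q)$, or of the group of rational points of the connected conformal orthogonal group, according as $G$ has type $B_n$, $C_n$ or $D_n$. After scaling, the multiplier $\mu$ of $\tilde s$ is $1$ or a non-square. Apart from one eigenvalue $1$ in odd dimension, the eigenvalues of $\tilde s$ form $n$ pairs $\{\xi,\mu/\xi\}$. The $n$ numbers $y=\xi+\mu/\xi$ form a multiset which is stable under $y\mapsto y^q$. An orbit of length $i$ and multiplicity $m$ with $y^2\ne4\mu$ contributes a factor $GL^\pm_m(q^i)$ to the connected centralizer. The two values with $y^2=4\mu$ contribute symplectic or special orthogonal factors.

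An element of $A$ conjugates $\tilde s$ to $\pm\tilde s$. Let $A_0$ be the subgroup, of index at most $2$, that fixes $\tilde s$. By the description of $A(s)$ in \S\ref{s22}, $A=A_0$ unless $\bG$ is a spin or half-spin group. In the orthogonal cases $A_0$ corresponds to a subgroup of the kernel of $Spin\to SO$. Hence $A_0=1$ if $f=1$. If $f=2$, then $A_0$ is the component group of the centralizer of $\tilde s$ in $SO$. It has order $2$ when both $\pm\sqrt\mu$ are eigenvalues, and is trivial otherwise. Its generator acts as an element of determinant $-1$ on each of these two eigenspaces. Let $\nu(s)$ be the right-hand side of \eqref{JD} with $A_0$ in place of $A$. Thus $|\E_s|=\nu(s)$ if $A=A_0$.

If $\mu=1$, let $a$ and $b$ be the multiplicities of $y=2$ and $y=-2$. Together with the other multiplicities they form a configuration $\bm$ of size $n$. Let $\eta$ and $\theta$ be the signs of the $1$- and $-1$-eigenspaces, whenever these are orthogonal of even dimension. Define $\si^{\eta,\theta}(a,b)$ from Table 1 by replacing the sign $+$ with $\eta$ in the factor depending on $a$, and with $\theta$ in the factor depending on $b$. The term $3\delta(a)\delta(b)$ is omitted unless both signs are $+$.

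If $q$ is even, then $A=A_0=1$. Using a bijective isogeny we may work in $Sp_{2n}(q)$ or $SO^\ep_{2n}(q)$, and the same notation applies with $\mu=1$ and $b=0$.

\begin{lemma}\label{nu}
If $\mu=1$, then $\nu(s)=\si^{\eta,\theta}(a,b)\prod_xp(m_x)\le w(\bm)$. For every $\mu$ we have $\nu(s)\le R(n)$.
\end{lemma}

\begin{proof}
Let $\mu=1$. If $A_0=1$, then $\nu(s)=|U|$ and the formula is immediate. Otherwise $\nu(s)=\frac12(|U|+3|U^{A_0}|)$. On a factor $SO^+_{2m}(q)$ the group $A_0$ fixes $\al^+(m)-2\delta(m)$ unipotent characters, and on every other factor it fixes all of them. Substituting $\om^+=2\al^+-3\delta$ and $\om^-=2\al^-$ gives the formula. The inequality follows from Lemma \ref{ineq}(1).

Let $\mu$ be a non-square. Then $\pm2\sqrt\mu$ form one orbit, of multiplicity $a$ say, which gives a factor $Sp_{2a}(q^2)$ or $SO^\pm_{2a}(q^2)$. It contributes to $\nu(s)$ a factor at most $\al(a)$ in type $B_n$, and at most $\om^+(a)$ in type $D_n$. Among the other orbits, $q=N_1+2$ have length $1$, and at most $N_i$ have length $i$ for $i\ge2$. Set aside two orbits of length $1$, with multiplicities $m_1$ and $m_2$, and match the rest with distinct places of the same degree. Together with the pair $(u,u')=(2a+m_1,m_2)$ this gives a configuration of size $n$. We show that its weight is at least $\nu(s)$.

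In type $B_n$, Lemma \ref{ineq}(3) gives $\si(u,u')\ge\al(a)p(m_1)p(m_2)$. In type $D_n$ put $\rho(0)=1$ and $\rho(m)=\om^+(m)/2$ for $m\ge1$. For both values of $f$ we have $\si(u,u')\ge\rho(u)\rho(u')$, and this is at least $\om^+(a)p(m_1)p(m_2)$ by the same lemma.
\end{proof}

Conversely, every place of degree $i$ is afforded by a semisimple element of a torus of order $q^i\pm1$. This torus lies in $Sp_{2i}(q)$ and in one of the groups $SO^\pm_{2i}(q)$. Taking orthogonal sums, we can realize every configuration by an isometry, with any prescribed signs on the non-zero even-dimensional orthogonal eigenspaces for $\pm1$.

\subsection{The upper bound}

\begin{propo}\label{upB}
We have $M(G)\le R(n)$ and $\geo(G)\le(f+O(1/n))R(n)$.
\end{propo}

\begin{proof}
If $A=A_0$, both claims follow from Lemma \ref{nu} and $|A_0|\le f$. So let $A\ne A_0$. Then $q$ is odd, $\bG$ is a spin or half-spin group, and the multiset of the numbers $y$ is stable under $y\mapsto-y$. Let $a$ be the multiplicity of each of $\pm2\sqrt\mu$, and $m$ that of $0$. The remaining pairs $\pm y$ correspond to the elements $y^2\in\overline\FF_q\setminus\{0,4\mu\}$. This set has exactly $N_i$ Frobenius orbits of length $i$. So these pairs define a configuration supported on places, of size $k$ and weight $w_0$ say. With $j=a+k$ we have $n=m+2j$.

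An element $g\in A\setminus A_0$ permutes the direct factors of $U$ according to $y\mapsto-y$. A fixed point of $g$ is determined by one coordinate from each orbit of factors. Hence $|U^g|\le\Phi$, where
$$\Phi=\al(a)p(m)w_0\ \text{ in type }B_n,\qquad\Phi=\al^+(a)p(m)w_0\ \text{ in type }D_n .$$
There are $3|A_0|^2$ pairs $(g,h)$ outside $A_0\times A_0$, so \eqref{JD} yields
\begin{equation}\label{sym}
|\E_s|\le\tfrac12\big(\nu(s)+3|A_0|\Phi\big).
\end{equation}
By Lemma \ref{nu} it suffices to show that $R(n)\ge3|A_0|\Phi$. Note that $|A_0|=2$ only if $G=Spin^\pm_{2n}(q)$ and $a\ge1$.

As $a+(m+j)+k=n$, we have $R(n)\ge\si(a,m+j)w_0$. In type $B_n$ this gives $R(n)/\Phi\ge\al(m+j)/p(m)$, which is at least $3$ if $m+j\ge2$ by Lemma \ref{ineq}(2). Otherwise $n=2$ and $m=0$, and then $\Phi\le2$ while $R(2)\ge6$.

In type $D_n$, Lemma \ref{ineq}(1) gives $\si(a,m+j)\ge\al^+(a)p_2(m+j)/2$. So in both types
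\begin{equation}\label{ratio}
R(n)/\Phi\ge p_2(m+j)/(2p(m)).
\end{equation}
For $n\ge9$ the claim now follows from Lemma \ref{ineq}(4). For $n\le8$ we have $\Phi\le\al^+(a)p(n-2a)$ by Theorem \ref{bo}. By Table 3, $3|A_0|\Phi$ is then at most $15,24,48,72,120$ for $n=4,5,6,7,8$; for $n=4$ only the half-spin group occurs. For spin groups with $n=5,6,7,8$, the number $R(n)$ is at least
$$\si(2,3)=25,\quad\si(2,4)=58,\quad\si(3,4)=110,\quad\si(4,4)=248 .$$
For half-spin groups with $n=4,6,8$ it is at least $\si(2,2)=16$, $\si(2,4)=56$, $\si(4,4)=196$. This proves the first claim.

The geometric series is a union of $2|A_0|$ rational ones. Since $m+j\ge n/2$, \eqref{ratio} and \eqref{lin} give $\Phi=O(R(n)/n)$ for each of them. The second claim follows from \eqref{sym}.
\end{proof}

\section{Some relations between $R(n)$ and $\hR(n)$}

For $\lam>0$ define the \emph{loss} $\ell_\lam(\bm)$ of a configuration by
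\begin{equation}\label{loss}
w(\bm)\,e^{\ell_\lam(\bm)}=e^{\lam|\bm|}S(\lam)\prod_iP(i\lam)^{N_i}.
\end{equation}
It is a sum of non-negative local losses. A place $x$ contributes $\log P(t)-\log p(m_x)+tm_x$, where $t=\lam\deg x$, and the pair $(a,b)$ contributes the analogous term. The loss vanishes exactly when $\bm$ is $\lam$-extremal. Hence, for every configuration of size $n$ and every $\lam$,
\begin{equation}\label{sand}
w(\bm)\le R(n)\le\hR(n)\le w(\bm)\,e^{\ell_\lam(\bm)} .
\end{equation}

\begin{lemma}\label{local}
Fix $L\ge1$ and let $0<t\le L$. The following holds for local losses at the parameter $t$, with implied constants depending only on $L$.

$(1)$ The multiplicities with loss at most $Lt$ are $O(t^{-2})$, and any two of them differ by $O(1/t)$.

$(2)$ If $m$ has loss $0$ and $0\le u\le L/t$, then $m+u$ has loss $O(t)$.

$(3)$ Statements $(1)$ and $(2)$ hold coordinatewise for the allowed pairs $(a,b)$. In $(2)$ the weight $\si$ of the new pair may be replaced by $\si^{\eta,\theta}$, provided that each coordinate with a minus sign is non-zero. If $q$ is odd, a pair with loss $0$ satisfies $a-b=O(1/t)$.
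\end{lemma}

\begin{proof}
All the weights involved are positive and grow subexponentially. So if $t$ is bounded away from $0$, only boundedly many multiplicities occur and the claims are clear.

Let $t$ be small, and put $h(x)=\gamma\sqrt x-\log x-tx$ for $x\ge1$, with $\gamma$ as in Lemma \ref{asy}. This function has its maximum at a point $x_t\sim\gamma^2/(4t^2)$, and $h(x_t)\asymp1/t$. Outside $I=[x_t/2,2x_t]$ it lies below $h(x_t)$ by at least a positive constant times $1/t$. On $I$ we have $-h''\asymp t^3$, and $\log p(m)-tm=c_p+h(m)+O(t)$ by Lemma \ref{asy}. Hence a multiplicity with loss at most $Lt$ lies in $I$. For $m\in I$ the loss is $h(x_t)-h(m)+O(t)$, and $h(x_t)-h(m)\asymp t^3(m-x_t)^2$. So the loss is $O(t)$ if and only if $m=x_t+O(1/t)$. This proves (1) and (2).

For $q$ odd, Lemma \ref{asy} shows that $\log\si(a,b)-t(a+b)=h(a)+h(b)+O(1)$, where we set $h(0)=0$. So a pair with loss at most $Lt$ lies in $I\times I$. On $I\times I$ we have
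$$\log\si^{\eta,\theta}(a,b)-t(a+b)=c_\si+h(a)+h(b)+O(t),$$
with $c_\si$ independent of the signs. Now (3) follows as before. For $q$ even the argument is the same, with one coordinate.
\end{proof}

\begin{lemma}\label{greedy}
Let $n/2\le n'\le n$. There are $\lam\asymp1/d$ and a $\lam$-extremal configuration $\bm$ with $0\le n'-|\bm|=O(d)$.
\end{lemma}

\begin{proof}
The function $\lam\mapsto\max_\bm(\log w(\bm)-\lam|\bm|)$ is finite and convex on $(0,\infty)$. Its one-sided derivatives are $-n^+(\lam)$ and $-n^-(\lam)$, where $n^+(\lam)$ and $n^-(\lam)$ are the largest and the smallest size of a $\lam$-extremal configuration. These sizes tend to infinity as $\lam\to0$, and they vanish when $\lam$ exceeds an absolute constant $\lam_0$. So $n^-(\lam)\le n'\le n^+(\lam)$ for some $\lam\le\lam_0$.

In a $\lam$-extremal configuration, a place of degree $i$ has multiplicity $0$ if $i\lam>\kappa$. It has positive multiplicity if $i\lam<\kappa$, since then $p(4)e^{-4i\lam}>1$. If $\lam<\kappa/(d+3)$, then \eqref{Ni} gives $n^-(\lam)\ge q^{d+3}/4>n$, which is false. In the other direction, Lemma \ref{local} and \eqref{Ni} give $n/2\le n^+(\lam)=O(\lam^{-2}q^{\kappa/\lam})$. Taking logarithms to base $q$ we get $d=O(1/\lam)$. Thus $\lam\asymp1/d$.

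Pass from a smallest $\lam$-extremal configuration to a largest one, changing one place, or the pair $(a,b)$, at a time. All intermediate configurations are $\lam$-extremal. By Lemma \ref{local}, a change at a place of degree $i$ alters the size by $i\cdot O(1/(i\lam))=O(d)$, and so does the change of $(a,b)$. Take the last configuration of size at most $n'$.
\end{proof}

The next result locates the exact optimum. Its last step is the usual proximity argument of integer programming; compare \cite{EW}.

\begin{propo}\label{near}
Let $\bm$ be given by Lemma $\ref{greedy}$ with $n'=n$. Some configuration of size $n$ and weight $R(n)$ differs from $\bm$ only in $(a,b)$ and at $O(d)$ places, and each of these differences affects the size by $O(d)$.
\end{propo}

\begin{proof}
Let $r=n-|\bm|$. Adding $r$ at a place of degree $1$ gives loss $O(\lam)$. By \eqref{loss}, a configuration $\bm'$ of size $n$ has weight $R(n)$ exactly when its loss is minimal. All its local losses are then $O(\lam)$. At a place of degree $i$ with $i\lam\geq\kappa$ the local loss is at least $(i\lam-\kappa)m'_x$. So $m'_x=m_x=0$ unless $i\lam=O(1)$. At the remaining places, and for $(a,b)$, Lemma \ref{local} bounds the change in size by an integer $D=O(d)$, and we may assume $D\ge r$.

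Choose $\bm'$ with as few changes as possible. The changes in size are integers in $[-D,D]$ with sum $r$, so they can be ordered with all partial sums in $[-D,D]$. If there are more than $2D+1$ of them, two partial sums coincide. Undoing the changes between them preserves the size and does not increase the loss, contrary to the choice of $\bm'$.
\end{proof}

Places with the same degree and multiplicity are interchangeable. Hence the correction is the solution of a knapsack problem whose size is polynomial in $d$, however large $n$ and $q$ are.

\section{Proof of the main results for arbitrary $q$}

\begin{proof}[Proof of Theorem $\ref{main}$]
The upper bounds for $M(G)$ and $\geo(G)$ follow from Propositions \ref{upA} and \ref{upB} and from \eqref{sand}, as $d\le n$. We turn to the lower bounds.

Let $K$ be a large absolute integer. If $n<2Kd$, then $n$, $d$ and $\hR(n)\le c\cdot5^{n/4}$ are bounded, and there is nothing to prove. Otherwise apply Lemma \ref{greedy} with $n'=n-Kd$. We get $\lam\asymp1/d$ and a $\lam$-extremal configuration $\bm$ of size $n-r$, where $Kd\le r\le Kd+O(d)$. By Lemma \ref{local}, the multiplicities of any two places of degree $1$ differ by $O(d)$, and so do $a$ and $b$ if $q$ is odd. These implied constants do not depend on $K$. We fix $K$ so that all these differences are less than $r-3$.

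We now distribute the missing $r$ units to obtain a configuration $\bm'$ of size $n$. In each case $\bm'$ is realized by a rational element of the simply connected group, and we let $s$ be its image in $G^*$.

\emph{Type $A$.} Add $r-1$ at the place $1$. The product of all the eigenvalues then lies in $T$. Add the last unit at the inverse of this product. Now $\bm'$ is realized by an element of determinant $1$. The multiplicity of $1$ exceeds that of every other element of $T$, so $A=1$.

\emph{Other types, $q$ even.} Add $r$ to $a$. In type $D_n$ choose the sign of the $1$-eigenspace so that the whole space has sign $\ep$.

\emph{Other types, $q$ odd.} Add $1$ to $b$ and $r-2$ to $a$. In type $B_n$ add the last unit to $a$ and realize $\bm'$ in $Sp_{2n}(q)$. In types $C_n$ and $D_n$, first realize everything except the $1$-eigenspace, with $\theta=+$. If this isometry has trivial spinor norm, add the last unit to $a$. Otherwise use the last unit to adjoin a plane carrying a generator of $SO_2^-(q)$. This generator has non-trivial spinor norm and order $q+1\ge4$, so it affords a place of degree $1$. Finally adjoin the $1$-eigenspace, choosing its sign in type $D_n$ so that the whole space has sign $\ep$. The result has trivial spinor norm and therefore lifts to the finite spin group. In all cases the new pair satisfies $a>b\ge1$, so $\tilde s$ is not conjugate to $-\tilde s$, and $A=A_0$.

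We have made boundedly many changes, each of size $O(1/\lam)$, and only in $(a,b)$ and at places of degree $1$. By Lemma \ref{local}, $\ell_\lam(\bm')=O(\lam)$. In type $A$ we have $|\E_s|=w(\bm')$. In the other types Lemmas \ref{nu} and \ref{local}(3) give $|\E_s|\ge w(\bm')e^{-O(\lam)}$. By \eqref{sand},
$$|\E_s|\ge\hR(n)\,e^{-O(1/d)} .$$
This is the required bound for $M(G)$, and also for $\geo(G)$ when $f=1$.

If $f=2$, then $A(s)$ has order $2$ and is the component group of the centralizer of $\tilde s$ in $SO$. So the geometric class of $s$ contains two rational classes, and both come from the special orthogonal group. They have the same configuration $\bm'$ and differ only in the signs $\eta,\theta$. The last estimate holds for both, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{growth}$]
By Theorem \ref{main} it suffices to estimate $\log\hR(n)$. We may assume $d\ge3$, since $1\le\hR(n)\le c\cdot5^{n/4}$. By \eqref{Ni} we have $4dN_d\ge n$. So we can give multiplicity $4$ to $\lfloor n/(4d)\rfloor$ places of degree $d$, and put the remainder at a place of degree $1$. Hence $\log\hR(n)\ge\kappa n/d-\log5$.

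For the upper bound take $\lam=\kappa/d$ in \eqref{hR}. By Lemma \ref{asy}, $\log S(t)$ and $\log P(t)$ are $O(1/t)$ for $t\le\kappa$. For $\kappa/2\le t\le\kappa$ the maximizing $m$ is bounded and $\log P(t)\le(\kappa-t)m$. Thus $\log P(i\lam)=O((d-i)/i)$ for $i<d$, and
$$\log\hR(n)\le\frac{\kappa n}d+O(d)+O\Big(\sum_{i<d}\frac{q^i(d-i)}{i^2}\Big)=\frac{\kappa n}d+O\Big(\frac{q^{d-1}}{d^2}\Big).$$
As $q^{d-1}<n$ and $1=O(n/d^2)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{exact}$]
For $GL_n^\ep(q)$ every configuration occurs, and $|\E_s|$ is its weight. For the other two groups $G^*$ is $Sp_{2n}(q)$ or $SO_{2n+1}(q)$, and $A=A_0$. By \S\ref{s41} every configuration occurs, with $\theta=+$ where relevant, and then $|\E_s|$ is its weight by Lemma \ref{nu}. Together with the upper bound this gives $M(G)=R(n)$. The other statements follow from \eqref{sand} and Lemma \ref{greedy}.
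\end{proof}

\section{Proof of the main results for $q$ large}

For a function $g$ put $\bar g(m)=5^{-m/4}g(m)$, and similarly $\bar\si(a,b)=5^{-(a+b)/4}\si(a,b)$. For a configuration of size $n$,
\begin{equation}\label{norm}
5^{-n/4}w(\bm)=\bar\si(a,b)\prod_xp(m_x)\,5^{-m_x\deg x/4}.
\end{equation}

\begin{lemma}\label{num}
$(1)$ The number $p(m)5^{-im/4}$ equals $1$ if $m=0$ or $(i,m)=(1,4)$. It equals $0.9838\ldots$ if $(i,m)=(1,6)$, and is less than $0.94$ otherwise.

$(2)$ If $m\notin\{14,\dots,17\}$, then $\bar\al(m)<14.1$, $\bar\al^+(m)<6.34$ and $\bar\om^+(m)<12.68$.

$(3)$ The constants $c$ are as in Table $1$. In types $B_n,C_n,D_n$ with $q$ odd, $\bar\si(a,b)<0.985c$ unless $a,b\in\{14,15,16\}$.

$(4)$ Both $\al(m)$ and $\om^+(m)$ are at most $3\cdot5^{m/2}$.
\end{lemma}

\begin{proof}
(1) For $i\ge2$ use $p(m)\le5^{m/4}$. For $i=1$ inspect $m\le10$, and use $p(m)\le5p(m-4)$ for $m\ge11$ (Theorem \ref{bo}).

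(2) The values $\al(m)$ and $\al^+(m)$ for $m\le43$ are listed in \cite[Table 2]{BZ}. For $m>43$ we have $\al^+(m)\le\al(m)<\beta(m)$ by \cite[Lemma 5.1 and Proposition 5.2]{BZ}. For $\om^+$ use $\om^+\le2\al^+$.

(3) This follows from (2) and Table 4. In the last row of Table 1, pairs outside $\{14,15,16\}^2$ are handled by $\si(a,b)=\si(b,a)\le\al^+(a)\om^+(b)$.

(4) For $m\ge4$ both numbers are at most $15\cdot5^{m/4}\le3\cdot5^{m/2}$. For $m\le3$ see Table 3.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{large}$]
We have $M(G)\le\hR(n)\le c\cdot5^{n/4}$ by Theorem \ref{main}. Parts (1)--(3) show that in each row of Table 1 this bound is attained for a suitable residue of $n$ modulo $4$.

(1) Let $N=q-\ep$. Clearly $R(n)\le\beta(n)$. For $n\geq8$, Theorem \ref{bo} shows that the configurations of weight $\beta(n)$ are those which put the $j$ parts of $\pi(n)$ at distinct elements of $T\cong\mathbb Z/N$. They exist if and only if $N\ge j$. For $SL_n(q)$ and $SU_n(q)$ every configuration occurs, and $A$ is its full stabilizer in $T$. So by Proposition \ref{upA}, $M(G)=\beta(n)$ if and only if one of these configurations has trivial stabilizer. If $4\nmid n$ this is automatic, because a part $5$ or $6$ occurs exactly once. If $4\mid n$ it is impossible for $N=j$, and for $N>j$ we may use $j$ consecutive residues.

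Now let $j\ge5$ and $N\ge j+4$. To cover all isogeny types we also arrange that the determinant is $1$. If $4\mid n$, use the residues $0,\pm1,\dots,\pm(j-1)/2$ or $\pm1,\dots,\pm j/2$, according to the parity of $j$. The complement has a unique longest run of consecutive residues, so the stabilizer is trivial. If $4\nmid n$, put the part different from $4$ at $0$; if there are two such parts, put $5$ at $0$ and $6$ at $-2$. The $r\in\{j-1,j-2\}$ parts equal to $4$ go to an $r$-subset of $\{1,\dots,N-3\}$. The sums of these subsets fill $r(N-3-r)+1\ge2(N-5)+1\ge N$ consecutive integers. So we can make the sum congruent to $0$, respectively $3$, modulo $N$, and then the determinant is $1$.

(2) Each entry of Table 2 satisfies $v\cdot5^j>0.985c\cdot5^{n/4}$. Suppose that $|\E_s|\ge v\cdot5^j$. If $A\ne A_0$, then $\Phi\le3\cdot5^{n/4}$ by Lemma \ref{num}(4), so \eqref{sym} gives $|\E_s|\le\frac12(c+18)5^{n/4}$. This is too small, as $c>43$. Hence $A=A_0$. If $\mu$ is a non-square, then $\nu(s)\le3\cdot5^{n/4}$ by the proof of Lemma \ref{nu} and Lemma \ref{num}(4), which is again too small. Hence $\mu=1$.

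By \eqref{norm} and Lemma \ref{num}, both entries of the pair attached to $s$ lie in $\{14,15,16\}$, and every occupied place has degree $1$ and multiplicity $4$. In the orthogonal case such a place corresponds to four copies of one plane. This block has sign $+$ and trivial spinor norm. Thus $\eta\theta=\ep$ in type $D_n$. Now compare, using Table 4, the numbers $\bar\si^{\eta,\theta}$ for the pairs in $\{14,15,16\}^2$ whose sum is congruent to $n$ modulo $4$. The maximum is $v\cdot5^{-(a+b)/4}$. It is attained at the pair $(a,b)$ of Table 2 with $(\eta,\theta)=(\ep,+)$, and at no other unordered pair. So $|\E_s|=v\cdot5^j$, and $j\le N_1=q-2$.

Conversely, let $j\le q-2$. Choose $j$ places of degree $1$ and form the isometry $\tilde s$ just described. If $G^*$ is a spin or half-spin group, then $b$ is even. Hence $-{\rm Id}\in\Omega^+_{2b}(q)$ by \cite[Proposition 2.5.13]{KL}, and $\tilde s$ lifts to the finite spin group. So in every case we obtain $s\in G^*$ with $\nu(s)=v\cdot5^j$. It remains to decide whether the places can be chosen so that $A=A_0$.

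This is automatic unless $a=b$ and $\bG$ is a spin or half-spin group. Assume we are in that case, so that $n$ is even. Note that $j\ge1$, because $n\ge33$. If $j\le q-3$, we can occupy some $y\ne0$ and leave $-y$ empty, and then $A=A_0$. If $j=q-2$, all places of degree $1$ are occupied, and $\tilde s$ is conjugate to $-\tilde s$ in the algebraic group. Then $A(s)$ is the whole group $Z$ of \S\ref{s22}. If $F$ is split, it acts trivially on $Z$, so $A\ne A_0$. If $F$ is twisted, it fixes only the kernel of $Spin\to SO$, so $A=A_0$. This proves (2).

(3) The stated values exceed $0.977c\cdot5^{n/4}$. Suppose that $|\E_s|$ is at least the stated value. By \eqref{norm} and Lemma \ref{num}, the $1$-eigenspace of $s$ has dimension between $28$ and $34$. Moreover, all occupied places have degree $1$ and multiplicity $4$, except that one may have multiplicity $6$. As these multiplicities are even, $\eta=\ep$ in type $D_n$. For each residue of $n$ this leaves at most two possibilities, with and without a part $6$. By Table 4 the one giving the stated value is strictly better. It occupies $\lfloor(n-14)/4\rfloor$ places, so it can be realized if and only if this number is at most $N_1=q-1$.
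\end{proof}

\section{Appendix: The numerical data}

\begin{center}
Table 3: small values\nopagebreak\smallskip

\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|rrrrrrrrrrrrr|}\hline
$m$&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$p$&1&1&2&3&5&7&11&15&22&30&42&56&77\\
$p_2$&1&2&5&10&20&36&65&110&185&300&481&752&1165\\
$\al$&1&2&6&12&25&46&86&148&255&420&686&1088&1712\\
$\al^+$&1&1&4&5&14&20&42&65&120&186&316&486&784\\
$\om^+$&1&2&5&10&22&40&75&130&225&372&611&972&1535\\ \hline
\end{tabular}
\end{center}

\begin{center}
Table 4: values for $14\le m\le17$ (the last four columns are rounded)\nopagebreak\smallskip

\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|rrrrrr|rrrr|}\hline
$m$&$\al$&$\al^+$&$\al^-$&$\om^+$&$\om^-$&$\delta$&$\bar\al$&$\bar\al^+$&$\bar\al^-$&$\bar\om^+$\\ \hline
14&4020&1836&1806&3627&3612&15&14.382&6.569&6.461&12.976\\
15&6036&2730&2730&5460&5460&0&14.441&6.532&6.532&13.063\\
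16&8988&4110&4066&8154&8132&22&14.381&6.576&6.506&13.046\\
17&13214&6007&6007&12014&12014&0&14.139&6.427&6.427&12.855\\ \hline
\end{tabular}
\end{center}

\end{document}
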